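\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A thin elastic cylinder compressed about a mandrel:
a short proof of the energy scaling bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Tobasco's bounds on the
minimum energy of an axially compressed elastic cylinder that
surrounds a rigid mandrel. It yields the scaling law for a large
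mandrel and the upper and lower bounds for a neutral one, and it
treats the von K\'arm\'an-Donnell model and the geometrically
nonlinear model together. All wrinkled competitors come from one
explicit profile with one choice of frequency. All lower bounds come
from an integration by parts on a single generator of the cylinder,
against a truncation of its height above the mandrel. The argument
also removes the a priori slope bound from the nonlinear results, and
it finds the sharp dependence on that bound in the large mandrel
von K\'arm\'an-Donnell problem.
\end{abstract}

\maketitle

\section{Introduction}

A thin cylindrical shell whose ends are pushed together relieves the
compression by buckling. When the shell surrounds a rigid core, or
mandrel, as in the experiments of \cite{HD,SS}, the core limits its
inward motion and influences the pattern that forms. If the fit is
tight, the shell can only buckle outwards, and this stretches its
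hoops. How much energy must it then store?

Questions of this kind have been studied through energy scaling laws
for wrinkling under tension \cite{BK}, for blistering \cite{BeK}, and
for crumpling \cite{CM}. A related obstacle problem, for the
cross-section of a shell confined from outside, is analyzed in
\cite{W}. The compressed cylinder on a mandrel was treated by Tobasco
\cite{T}, in two models of elasticity. He determined the scaling law
of the minimum energy for a mandrel sufficiently larger than the
cylinder. For a ``neutral'' mandrel, whose radius is that of the
cylinder, he proved bounds which match when the compression is small.
We know of no other proof of these theorems.

In this paper we prove them again, in their full parameter ranges, by
a much shorter argument. The physical picture is that of \cite{T}, but
no result from there is assumed. Besides calculus for Sobolev
functions, we use only the inequalities of H\"older, Jensen,
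Chebyshev, and Wirtinger. Section \ref{sub:discussion} explains which
ideas are inherited and where the savings come from.

\subsection{The elastic energies}

The setting is that of \cite{T}. The reference domain is
$\Omega=I_\theta\times I_z=[0,2\pi]\times[-\frac12,\frac12]$. Lines of
constant $z$ are called hoops, and lines of constant $\theta$ are
called generators. There are four parameters: the thickness $h$, the
axial compression $\lambda$, the radius $\varrho$ of the mandrel, and
a slope bound $m$, which may be infinite. Subscripts $\rho,\theta,z$
denote components, never derivatives.

\subsubsection{The von K\'arm\'an-Donnell model}

In the von K\'arm\'an-Donnell (vKD) model, a displacement
$\phi=(\phi_\rho,\phi_\theta,\phi_z)$ has energy
\[
E_h(\phi)=\int_\Omega|\epsilon|^2+h^2|D^2\phi_\rho|^2,\qquad
\epsilon=\operatorname{sym}D(\phi_\theta,\phi_z)
+\tfrac12D\phi_\rho\otimes D\phi_\rho
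+\phi_\rho\,e_\theta\otimes e_\theta .
\]
It is admissible if
\[
\phi_\rho\in H^2_\per(\Omega),\quad
\phi_\theta,\ \phi_z+\lambda z\in H^1_\per(\Omega),\quad
\phi_\rho\geq\varrho-1,\quad
\max_{i,j}\norm{\partial_i\phi_j}_{L^\infty}\leq m.
\]
The bulk energy is $\cE_b=|\Omega|(\varrho-1)^2$.

\subsubsection{The nonlinear model}

Let $\Phi:\Omega\to\R^3$ be a deformation with cylindrical coordinates
$(\Phi_\rho,\Phi_\theta,\Phi_z)$. Thus
$\Phi=\Phi_\rho E_\rho+\Phi_zE_z$, where $E_\rho,E_\theta,E_z$ is the
orthonormal cylindrical frame at the angle $\Phi_\theta$. Its energy
is
\[
E_h(\Phi)=\int_\Omega|g-\mathrm{id}|^2+h^2|D^2\Phi|^2,\qquad
g=D\Phi^TD\Phi .
\]
It is admissible if
\begin{gather*}
\Phi_\rho,\ \Phi_\theta-\theta,\ \Phi_z-(1-\lambda)z
\in H^2_\per(\Omega),\\
\Phi_\rho\geq\varrho,\qquad\partial_z\Phi_z\geq0\ \text{a.e.},\qquad
\max_{i,j}\norm{\partial_i\Phi_j}_{L^\infty}\leq m.
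\end{gather*}
Because $H^2(\Omega)\subset L^\infty\cap W^{1,4}$, such a map belongs
to $H^2$ and obeys the chain rule even if $m=\infty$. The bulk energy
is $\cE_b=|\Omega|\big((\varrho^2-1)^2+\varrho^2h^2\big)$.

\subsection{Statement of results}

Throughout the paper we \textbf{assume} that
$h,\lambda\in(0,\frac12]$ and $\varrho\in[1,\infty)$. The two models
enter the results through a pre-strain $a$ and a bound $M$ on the
pointwise axial shortening. These numbers, and the range of $m$, are
as follows:
\[
\begin{array}{llll}
\text{vKD model:}&a=\varrho-1,&M=m,&m\in[2,\infty];\\[2pt]
\text{nonlinear model:}&a=(\varrho^2-1)\vee h^2,&M=1,&m\in[1,\infty].
\end{array}
\]
Negative powers of $M=\infty$ are zero. Set
\[
W_1=a^{4/7}h^{6/7}\lambda^{5/7}\qquad\text{and}\qquad
W_2=M^{-1/3}a^{2/3}h^{2/3}\lambda .
\]
Infima are taken over all admissible configurations. Implied constants
are numerical, with one exception: in upper bounds for the nonlinear
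model we take $\varrho\leq\varrho_0$ and let them depend on
$\varrho_0$. No constant depends on $m$.

\subsubsection{The large mandrel case}

The main result is the following scaling law.

\begin{thm}\label{thm:large}
In either model, if
$a\geq\min\{\lambda^{1/2}h^{1/4},M^{1/2}h^{1/2}\}$, then
\[
\inf E_h-\cE_b\sim\min\left\{\lambda^2,\,
\max\left\{a^{4/7}h^{6/7}\lambda^{5/7},\,
M^{-1/3}a^{2/3}h^{2/3}\lambda\right\}\right\}.
\]
\end{thm}

\begin{rem}
This contains Theorems 1.1 and 1.3 of \cite{T}, and is stronger in two
respects. In the vKD model, the upper and lower bounds there carry the
factors $m^{-1/3}$ and $m^{-2/3}$ respectively; we find that the first
is sharp. In the nonlinear model, the case $m=\infty$ was left open in
\cite[Remark 1.4]{T}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:large}]
We have $W_1\geq h\lambda$ exactly when $a\geq\lambda^{1/2}h^{1/4}$,
and $W_2\geq h\lambda$ exactly when $a\geq M^{1/2}h^{1/2}$. So the
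hypothesis says that $W_1\vee W_2\geq h\lambda$, and then the bounds
of Propositions \ref{prop:UB} and \ref{prop:large} match.
\end{proof}

\subsubsection{The neutral mandrel case}

The same tools give Theorems 1.5 and 1.9 of \cite{T}, again with
$m=\infty$ allowed in both models.

\begin{thm}\label{thm:neutral}
In either model, if $\varrho=1$, then
\[
\min\left\{\lambda^2,\,
\max\{M^{-1/2}h\lambda^{3/2},(h\lambda)^{12/11}\}\right\}
\lesssim\inf E_h-\cE_b\lesssim\min\{\lambda^2,h\lambda\}.
\]
In particular, $\inf E_h-\cE_b\sim\lambda^2$ when
$h\geq\lambda^{5/6}$.
\end{thm}

\begin{proof}
The lower bound is Proposition \ref{prop:neutral}. The upper bound is
immediate from Proposition \ref{prop:UB} if $\lambda\leq h$. It also
follows if $\lambda\geq h$, because $a\leq h^2$ and hence
$W_1\vee W_2\leq h^2\lambda^{5/7}\leq h\lambda$. Finally,
$h\geq\lambda^{5/6}$ is equivalent to
$(h\lambda)^{12/11}\geq\lambda^2$.
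\end{proof}

We do not close the gap between the bounds in Theorem
\ref{thm:neutral}. Nor do we revisit the side results of \cite{T} on
the blow-up of slopes and on constructions for the free-shear
functional, which the theorems do not need.

\subsection{Discussion of the proofs}\label{sub:discussion}

Let $w\geq0$ denote the height of the sheet above the mandrel.

\subsubsection{Upper bounds}

As in \cite{T}, we cover part of the cylinder with axisymmetric
wrinkles that have no axial strain. That paper uses one construction
for each model, the nonlinear one with an implicitly defined
amplitude, and selects their parameters regime by regime in six
lemmas. We prescribe the axial displacement first and solve for $w$,
so that one explicit profile serves both models. We also fix the
frequency first and use as few wrinkles as the slope constraint
permits. A single choice of frequency then works in every regime.

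\subsubsection{Ansatz-free lower bounds}

We keep the plan of \cite{T}: the hoops make $w$ small, the
compression makes $\partial_zw$ large, and interpolation turns this
conflict into bending energy. Our hoop estimate is a condensed form of
\cite[Lemma 3.8]{T}. The roles of the shear strain and of the sign of
$\partial_z\Phi_z$ come from \cite[Lemmas 3.9 and 3.11]{T}. Three
observations shorten the proof.

First, since $w\geq0$, only the negative part of $\partial_z^2w$
matters when we integrate by parts. In the nonlinear model it is at
most $|\partial_z^2\Phi|$ pointwise, because the distance to the axis
is convex. This remark and Wirtinger's inequality replace the estimate
of the whole Hessian of $\Phi_\rho$ in \cite[Lemma 3.13]{T}, together
with its error terms and the case analysis that they require.

Second, the axial shortening is at most $M$ at each point. Compression
therefore bounds from below the integral of the truncated quantity
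$(\partial_zw)^2\wedge M$. Points of large slope need no further
attention, which is why the nonlinear model needs no slope bound.

Third, it is enough to look at one well-chosen generator. There,
testing $\partial_z^2w$ against $w\wedge t$ for a suitable level $t$
gives all four power laws in the lower bounds. No two-dimensional
interpolation inequality is used.

\subsection{Outline}

Section \ref{sec:UB} contains the construction. Section
\ref{sec:large} reduces both models to one generator and proves the
lower bound for a large mandrel. Section \ref{sec:neutral} applies the
same reduction to the neutral mandrel. The one-dimensional
inequalities are proved in Section \ref{sec:app}.

\subsection{Notation}

We write $X\lesssim Y$ for $X\leq CY$, with $C$ as described above,
and $X\sim Y$ for $X\lesssim Y\lesssim X$. The symbols $\wedge$ and
$\vee$ stand for minimum and maximum, $f_-=(-f)\vee0$, and
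$\osc f=\max f-\min f$. Tensors carry the Euclidean norm. The average
of $f$ over the hoop at $z$ is $\overline f(z)$, and its average over
$\Omega$ is $\av f$. For a given admissible configuration,
\[
\Delta=(E_h-\cE_b)/|\Omega|
\]
is its excess energy per unit area. Wirtinger's inequality states that
$\overline{|f-\overline f|^2}\leq\overline{|\partial_\theta f|^2}$ for
$f\in H^1_\per(I_\theta)$.

\section{Elastic energy of a train of axisymmetric wrinkles}
\label{sec:UB}

The goal of this section is the following bound.

\begin{prop}\label{prop:UB}
In either model,
$\inf E_h-\cE_b\lesssim\min\{\lambda^2,\max\{W_1,W_2,h\lambda\}\}$.
\end{prop}

Fix an integer frequency $N\geq1$. Let $n$, the number of wrinkles, be
the least positive integer with $n\geq2\lambda N/M$. Then
$n\leq1+2\lambda N/M$, and $n\leq N$ because $2\lambda\leq1\leq M$.
Put $s=(4\lambda N/n)^{1/2}$, and define a one-periodic Lipschitz
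function by
\[
v(z)=s\sin(2\pi Nz)\ \text{ on }[0,n/N],\qquad
v(z)=0\ \text{ on }[n/N,1].
\]
It satisfies
\begin{equation}\label{eq:v}
v^2\leq2M,\qquad\int_{I_z}v^2=2\lambda,\qquad
\int_{I_z}(v')^2=8\pi^2\lambda N^2 .
\end{equation}
Define $u$ and $w$ by $u(0)=w(0)=0$ and
\[
u'=-\tfrac12v^2,\qquad
w'=\begin{cases}
v&\text{in the vKD model},\\
v\sqrt{1-v^2/4}&\text{in the nonlinear model}.
\end{cases}
\]
Our test functions are $\phi=(\varrho-1+w,\,0,\,u)$ and
$\Phi=(\varrho+w,\,\theta,\,z+u)$, in cylindrical coordinates.

\begin{lem}\label{lem:UB}
These test functions are admissible, and
\[
\Delta\lesssim\frac{a\lambda^{1/2}}{N^{3/2}}
+\frac{a\lambda}{M^{1/2}N}+\frac{\lambda}{N^2}+h^2\lambda N^2 .
\]
\end{lem}

\begin{proof}
Both $u'$ and $w'$ are Lipschitz, and $u+\lambda z$ is periodic by
\eqref{eq:v}. On each of the $n$ periods of the sine, $w'$ is
non-negative on the first half and odd about the midpoint, and
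$|w'|\leq s$. So $w$ is periodic, vanishes on $[n/N,1]$, and satisfies
$0\leq w\leq s/N$. Therefore
\[
\int_{I_z}w\leq\frac{sn}{N^2}=\frac{2(\lambda n)^{1/2}}{N^{3/2}}
\lesssim\frac{\lambda^{1/2}}{N^{3/2}}+\frac{\lambda}{M^{1/2}N},
\qquad
\int_{I_z}w^2\leq\frac{s^2n}{N^3}=\frac{4\lambda}{N^2}.
\]
In view of \eqref{eq:v}, it remains to check the constraints on the
derivatives and to show that
\begin{equation}\label{eq:UB}
\Delta\lesssim\int_{I_z}aw+w^2+h^2\big(v^2+(v')^2\big).
\end{equation}

In the vKD model, $|u'|\leq m$ and $|w'|\leq\sqrt{2m}\leq m$. The only
non-zero strain is $\epsilon_{\theta\theta}=a+w$, so
$\Delta=\int_{I_z}2aw+w^2+h^2(v')^2$.

In the nonlinear model, $v^2\leq2$ gives
$\partial_z\Phi_z=1+u'\in[0,1]$. Also $(w')^2+(1+u')^2=1$. Thus the
slope bound holds with $m=1$, and $g_{zz}=1$, $g_{\theta z}=0$. With
$q=(\varrho+w)^2-\varrho^2$, we obtain
\[
\Delta=\int_{I_z}\big(2(\varrho^2-1)+h^2\big)q+q^2
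+h^2\big(2(w')^2+(w'')^2+(u'')^2\big).
\]
Here $0\leq q\leq(2\varrho_0+2)w$, $|w'|\leq|v|$, and
$(w'')^2+(u'')^2=(v')^2/(1-v^2/4)\leq2(v')^2$. This proves
\eqref{eq:UB}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:UB}]
The unbuckled state, in which $w=0$ and $u=-\lambda z$, is admissible
and has $\Delta\leq4\lambda^2$. Next let $U=\max\{W_1,W_2,h\lambda\}$.
The number $h^{-1}(U/\lambda)^{1/2}$ is at least one, so rounding it
up to an integer $N$ at most doubles it. For this $N$, Lemma
\ref{lem:UB} gives, term by term,
\[
\Delta\lesssim U\left[\Big(\frac{W_1}{U}\Big)^{7/4}
+\Big(\frac{W_2}{U}\Big)^{3/2}
+\Big(\frac{h\lambda}{U}\Big)^2+1\right]\leq4U.\qedhere
\]
\end{proof}

\section{Ansatz-free lower bounds for a large mandrel}
\label{sec:large}

From now on the admissible configuration is arbitrary. Its height
above the mandrel is $w=\phi_\rho-(\varrho-1)$ or
$w=\Phi_\rho-\varrho$, according to the model, and $w\geq0$.

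\begin{prop}\label{prop:large}
In either model, $\Delta\gtrsim\min\{\lambda^2,\max\{W_1,W_2\}\}$.
\end{prop}

The next lemma holds everything that we need from the two energies. In
it, $H$ is the mean excess strain of a hoop, and $R$ bounds the part
of the axial shortening that is not due to radial wrinkling.

\begin{lem}\label{lem:main}
There are functions $H=H(z)\geq0$ and $R=R(\theta,z)\geq0$ such that
\begin{gather}
\overline w\leq H\quad\text{and}\quad
\overline{(\partial_\theta w)^2}\leq2H\qquad\text{for a.e. }z,
\label{eq:hoop}\\
a\av H+\av{H^2}+h^2\av{(\partial_z^2w)_-^2}\leq\Delta,
\label{eq:energy}\\
\lambda\leq\int_{I_z}\big((\partial_zw)^2\wedge M\big)+R\,dz
\quad\text{for a.e. }\theta,\qquad
\av R\leq9\Delta^{1/2}+\Delta.
\label{eq:axial}
\end{gather}
\end{lem}

We prove this for each model in turn.

\subsection{vKD model}

Let $H=\overline w+\frac12\overline{(\partial_\theta w)^2}$, so that
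\eqref{eq:hoop} holds. As $\phi_\theta$ is periodic,
$\overline{\epsilon_{\theta\theta}}=a+H$. Jensen's inequality on each
hoop gives
\[
\Delta\geq\av{2aH+H^2+\epsilon_{zz}^2+h^2(\partial_z^2w)^2},
\]
and hence \eqref{eq:energy}. The axial shortening $-\partial_z\phi_z$
equals $\frac12(\partial_zw)^2-\epsilon_{zz}$ and is at most $m=M$.
Therefore
\[
-\partial_z\phi_z\leq\big((\partial_zw)^2\wedge M\big)+|\epsilon_{zz}|.
\]
The left side has integral $\lambda$ on almost every generator. This
proves \eqref{eq:axial} with $R=|\epsilon_{zz}|$, for which
$\av R\leq\Delta^{1/2}$. \qed

\subsection{Nonlinear model}

\subsubsection{The hoops}

Let $H=\overline{g_{\theta\theta}}-\varrho^2$ and
$p=\partial_\theta\Phi_\theta$. We have $\overline p=1$ and
\[
\partial_\theta\Phi=\partial_\theta w\,E_\rho+(\varrho+w)p\,E_\theta
+\partial_\theta\Phi_z\,E_z .
\]
So $H$ is an average of non-negative terms:
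\begin{equation}\label{eq:H}
H=\overline{(\partial_\theta w)^2+(\partial_\theta\Phi_z)^2
+\varrho^2(p-1)^2+2\varrho wp^2+w^2p^2}.
\end{equation}
Multiply the inequality $1\leq p^2-2(p-1)$ by $w$ and average. Since
$p-1$ has mean zero, Wirtinger's inequality yields
\[
\overline w\leq\overline{wp^2}-2\,\overline{(w-\overline w)(p-1)}
\leq\overline{wp^2+(\partial_\theta w)^2+(p-1)^2}\leq H .
\]
This and \eqref{eq:H} prove \eqref{eq:hoop}. For later use, let
$V=\partial_\theta\Phi-\varrho E_\theta$. Its components are
$\partial_\theta w$, $\varrho(p-1)+wp$, and $\partial_\theta\Phi_z$,
so \eqref{eq:H} also gives
\begin{equation}\label{eq:V}
\overline{|V|^2}\leq2H .
\end{equation}

\subsubsection{The excess energy}

By Jensen's inequality,
$\overline{(g_{\theta\theta}-1)^2}\geq(\varrho^2-1+H)^2$. Each
deformed hoop is a closed curve, so the vector $\partial_\theta\Phi$
has mean zero on it. By Wirtinger's inequality,
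$\overline{|\partial_\theta^2\Phi|^2}\geq
\overline{|\partial_\theta\Phi|^2}=\varrho^2+H$. Subtracting the bulk
energy, we get
\begin{equation}\label{eq:NL}
\Delta\geq\big\langle\big(2(\varrho^2-1)+h^2\big)H+H^2
+2g_{\theta z}^2+(g_{zz}-1)^2+h^2|\partial_z^2\Phi|^2\big\rangle .
\end{equation}
This implies \eqref{eq:energy}, because $2(\varrho^2-1)+h^2\geq a$ and
\[
\partial_z^2w=E_\rho\cdot\partial_z^2\Phi
+\Phi_\rho(\partial_z\Phi_\theta)^2\geq-|\partial_z^2\Phi| .
\]

\subsubsection{The generators}

Let $R=|g_{zz}-1|+2g_{\theta z}^2+4|V|^2$. By \eqref{eq:V} and
\eqref{eq:NL},
\[
\av R\leq\Delta^{1/2}+\Delta+8\av H\leq9\Delta^{1/2}+\Delta .
\]
The axial shortening $1-\partial_z\Phi_z$ has integral $\lambda$ on
almost every generator. So \eqref{eq:axial} will follow from the
pointwise bound
\begin{equation}\label{eq:pointwise}
1-\partial_z\Phi_z\leq\big((\partial_zw)^2\wedge1\big)+R .
\end{equation}
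The left side is at most one, since $\partial_z\Phi_z\geq0$. Hence
\eqref{eq:pointwise} is clear wherever $(\partial_zw)^2>1$ or
$g_{zz}>2$, and it is also clear wherever $\partial_z\Phi_z>1$. At the
remaining points,
\[
1-\partial_z\Phi_z\leq1-(\partial_z\Phi_z)^2
=(\partial_zw)^2+(1-g_{zz})+(E_\theta\cdot\partial_z\Phi)^2 .
\]
Moreover $\varrho\,E_\theta\cdot\partial_z\Phi
=g_{\theta z}-V\cdot\partial_z\Phi$, with $\varrho\geq1$ and
$|\partial_z\Phi|^2=g_{zz}\leq2$. Thus
$(E_\theta\cdot\partial_z\Phi)^2\leq2g_{\theta z}^2+4|V|^2$. This
proves \eqref{eq:pointwise} and completes the proof of Lemma
\ref{lem:main}. \qed

\subsection{Proof of the lower bound}

The two models need no longer be distinguished. We first choose a
generator.

\begin{cor}\label{cor:slice}
If $\Delta\leq10^{-4}\lambda^2$, then there is a $\theta_0$ such that
$f=w(\theta_0,\cdot)$ belongs to $H^2_\per(I_z)$ and
\[
\int_{I_z}(f')^2\wedge M\geq\frac\lambda2,\qquad
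\norm{(f'')_-}_{L^2}^2\leq\frac{5\Delta}{h^2},\qquad
\norm f_{L^1}\leq5\av H,\qquad
\norm f_{L^2}^2\leq5\av{w^2}.
\]
\end{cor}

\begin{proof}
Let $F$ be one of the four non-negative functions $R$,
$(\partial_z^2w)_-^2$, $w$, $w^2$. By Chebyshev's inequality, the
bound $\int_{I_z}F\,dz\leq5\av F$ fails on at most a fifth of
$I_\theta$. So all four bounds hold on a set of positive measure.
Choose $\theta_0$ in this set such that $f\in H^2_\per$ and
\eqref{eq:axial} holds. The claims follow from Lemma \ref{lem:main},
since $5\av R\leq50\Delta^{1/2}\leq\lambda/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
We may assume that $a>0$ and $\Delta\leq10^{-4}\lambda^2$. Take $f$
from Corollary \ref{cor:slice}. By \eqref{eq:energy},
$\norm f_{L^1}\leq5\Delta/a$. The interpolation inequality
\eqref{eq:I2} gives
\[
\lambda\lesssim\Big(\frac\Delta a\Big)^{4/5}
\Big(\frac\Delta{h^2}\Big)^{3/5},
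\qquad\text{that is,}\qquad\Delta\gtrsim W_1 .
\]
If $M=\infty$, then $W_2=0$. Otherwise \eqref{eq:I3} gives
\[
\lambda\lesssim M^{1/3}\Big(\frac\Delta a\Big)^{2/3}
\Big(\frac\Delta{h^2}\Big)^{1/3},
\qquad\text{that is,}\qquad\Delta\gtrsim W_2 .\qedhere
\]
\end{proof}

\section{Ansatz-free lower bounds for a neutral mandrel}
\label{sec:neutral}

When there is no pre-strain, we use the term $\av{H^2}$ of
\eqref{eq:energy} in place of $a\av H$. The result holds for every
$\varrho\geq1$. The exponent $12/11$ arises by the same mechanism as
in \cite[Corollary 4.5]{T}.

\begin{prop}\label{prop:neutral}
In either model,
$\Delta\gtrsim\min\big\{\lambda^2,
\max\{M^{-1/2}h\lambda^{3/2},(h\lambda)^{12/11}\}\big\}$.
\end{prop}

\begin{proof}
Again we may assume that $\Delta\leq10^{-4}\lambda^2$ and take $f$
from Corollary \ref{cor:slice}. Now
$\norm f_{L^1}\leq5\av H\leq5\Delta^{1/2}$. If $M<\infty$, then
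\eqref{eq:I3} gives
$\lambda\lesssim M^{1/3}\Delta^{1/3}(\Delta/h^2)^{1/3}$, that is,
$\Delta\gtrsim M^{-1/2}h\lambda^{3/2}$.

Next, Lemma \ref{lem:osc} and \eqref{eq:hoop} show that
$\osc w(\cdot,z)\lesssim H^{2/3}$ on almost every hoop. Hence
\[
\overline{w^2}\leq\overline w\,\big(\overline w+\osc w(\cdot,z)\big)
\lesssim H^2+H^{5/3}.
\]
Since $\av{H^2}\leq\Delta\leq1$, H\"older's inequality yields
$\av{w^2}\lesssim\Delta^{5/6}$. By \eqref{eq:I1},
$\lambda\lesssim\Delta^{5/12}\Delta^{1/2}/h$, that is,
$\Delta\gtrsim(h\lambda)^{12/11}$.
\end{proof}

\section{Appendix}\label{sec:app}

Here we prove the one-dimensional inequalities used above. They are
variants of those of Gagliardo and Nirenberg \cite{N}, and the devices
in their proofs are known. For testing $f''$ against a function of
$f$, see \cite{KP,C}. For truncation at a level as a route to
interpolation inequalities, see \cite{L,CO}. Let $I$ be a bounded
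interval.

\begin{lem}\label{lem:osc}
If $f\in H^1_\per(I)$ and $f\geq0$, then
$(\osc f)^3\leq\int_If\cdot\int_I(f')^2$.
\end{lem}

\begin{proof}
Over one period, $(f-\min f)^{3/2}$ passes from $0$ to
$(\osc f)^{3/2}$ and back. Therefore
$2(\osc f)^{3/2}\leq\frac32\int_If^{1/2}|f'|$. Now apply the
Cauchy-Schwarz inequality.
\end{proof}

\begin{lem}\label{lem:interp}
If $f\in H^2_\per(I)$, $f\geq0$, and $0<M<\infty$, then
\begin{align}
\int_I(f')^2&\leq\norm f_{L^2}\norm{(f'')_-}_{L^2},
\label{eq:I1}\\
\int_I(f')^2&\leq\norm f_{L^1}^{4/5}\norm{(f'')_-}_{L^2}^{6/5},
\label{eq:I2}\\
\int_I(f')^2\wedge M&\leq
2M^{1/3}\norm f_{L^1}^{2/3}\norm{(f'')_-}_{L^2}^{2/3}.
\label{eq:I3}
\end{align}
\end{lem}

\begin{proof}
Subtracting $\min f$ leaves the left sides unchanged and does not
increase the right sides. So we may assume that $\min f=0$, and also
that $f$ is not constant. Then $A=\norm f_{L^1}$,
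$B=\norm{(f'')_-}_{L^2}$, and $P=\int_I(f')^2$ are positive. For every
$t>0$,
\begin{equation}\label{eq:trunc}
\int_{\{f\leq t\}}(f')^2=-\int_I(f\wedge t)f''
\leq\norm{f\wedge t}_{L^2}\,B\leq(tA)^{1/2}B .
\end{equation}
Take $t=\max f$. The first inequality in \eqref{eq:trunc} is then
\eqref{eq:I1}. Since $t^3\leq AP$ by Lemma \ref{lem:osc}, we also get
$P^6\leq t^3A^3B^6\leq PA^4B^6$, which is \eqref{eq:I2}.

For general $t$, the set $\{f>t\}$ has measure at most $A/t$. So
\eqref{eq:trunc} implies that
\[
\int_I(f')^2\wedge M\leq(tA)^{1/2}B+\frac{MA}{t}.
\]
The choice $t^3=M^2A/B^2$ gives \eqref{eq:I3}.
\end{proof}

\end{document}
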